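\documentclass{ws-procs975x65}
\begin{document}

\title{\uppercase{Asymptotic Safety with Elliptic Boundary Conditions and Black Hole Entropy}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the renormalization group flow of Quantum Einstein Gravity on manifolds with boundary, with gravitons and ghosts subject to gauge invariant, strongly elliptic boundary conditions. The boundary Newton constant is shown to be redundant. The Einstein-Hilbert truncation with an arbitrary boundary potential has a non-Gaussian fixed point for $3\le d\le 7$, with boundary critical exponents that are found in closed form and do not depend on the cutoff shape. For the boundary tension in $d=4$ the exponent is $81/16$. The running black hole entropy is $A/4G_k$, with the bulk Newton constant, and does not vanish at the Planck scale.
\end{abstract}

\bodymatter\bigskip

In the Asymptotic Safety program\cite{Weinberg,Reuter} the continuum limit of quantum gravity is defined by a renormalization group (RG) trajectory of effective average actions $\Gamma_k$ which tends to a non-Gaussian fixed point for $k\to\infty$. Such trajectories are computed by projecting a functional RG equation (FRGE) on a restricted set of invariants. If spacetime has a boundary, two further demands arise. The fluctuations need boundary conditions which are gauge invariant and admit a heat kernel. Moreover, $\Gamma_k$ must have stationary points at every scale if thermodynamics is to be read off from it.

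Becker and Reuter\cite{BR} found a fixed point in the presence of a boundary, both in induced gravity and with Dirichlet conditions on all metric components. Their bulk and boundary Newton constants, $G_k$ and $G_k^\partial$, run in opposite directions. They proposed a black hole mass $R_{\rm s}/2G_k^\partial$ and an entropy $A/4G_k^\partial$, which vanish near the Planck scale, where the specific heat changes sign. Jacobson and Satz\cite{JS} objected that these boundary conditions are not gauge invariant and that $G_k\ne G_k^\partial$ destroys the variational principle. They restored the balance for scalar and Maxwell fields and left the graviton open; higher derivative terms are studied in Ref.~\refcite{NL}. The gauge invariant version of the Dirichlet problem is not strongly elliptic.\cite{AE} Falls\cite{Falls} obtained a balanced one-loop flow with other conditions, which restrict the extrinsic curvature of the background. Conformal boundary conditions\cite{Anderson} and their generalization\cite{LSW} are elliptic on any background. However, Draper, Karydas and Zhang\cite{DKZ} concluded that matter loops spoil the conformal variational problem unless the couplings are infinitely fine-tuned.

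Here we meet both demands for pure gravity and boundaries of any shape. First we show that $G_k^\partial$ is a redundant coupling once the Weyl factor of the boundary fluctuates, so that it needs no tuning. We then compute the graviton and ghost heat kernel \eqref{heat}, which leads to a fixed point with the boundary exponents \eqref{theta}. Finally we obtain the running thermodynamics \eqref{entropy}, \eqref{small} from true stationary points. The heat kernel coefficients are exact. The statements about the flow hold in the truncation specified below Eq.~\eqref{frge}.

Let $\mathcal M$ be compact, of dimension $d=n+1\ge3$, with induced metric $H_{ab}$ and extrinsic curvature $K_{ab}$, taken with the outward normal. We fix only the conformal class of $H_{ab}$. Given a representative $\hat H_{ab}$ of this class, $e^\sigma\equiv\sqrt H/\sqrt{\hat H}$ is a dynamical field. Our single-metric ansatz is
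\begin{equation}
\Gamma_k=\int(\rho_k-Z_kR)-2Z_k\oint K+\oint e^{-\sigma}U_k(\sigma)\,. \label{ansatz}
\end{equation}
Here $Z_k=1/(16\pi G_k)$, $\rho_k=\Lambda_k/(8\pi G_k)$, and $U_k$ is an arbitrary function. The symbols $\int$ and $\oint$ denote integrals over $\mathcal M$ and $\partial\mathcal M$ with the measures $\sqrt g$ and $\sqrt H$. Inserting $\delta H_{ab}=\frac2nH_{ab}\delta\sigma$ in the usual surface variation $Z_k\oint(K^{ab}-KH^{ab})\delta H_{ab}$ gives
\begin{gather}
\delta\Gamma_k=\int\big(Z_kG^{\mu\nu}+\tfrac12\rho_kg^{\mu\nu}\big)\delta g_{\mu\nu}-\alpha Z_k\oint\big(K-\mathcal K_k(\sigma)\big)\delta\sigma\,,\label{var}\\
\mathcal K_k\equiv\frac{e^{-\sigma}U_k'}{\alpha Z_k}\,,\qquad \alpha\equiv\frac{2(n-1)}n\,.\label{Kdef}
\end{gather}
The {\it self-consistent backgrounds} are therefore the Einstein metrics with $K=\mathcal K_k(\sigma)$. A pure tension, $U=\tau e^\sigma$, makes no reference to the representative $\hat H_{ab}$. It yields the conformal boundary condition with constant $K$ (for a related construction see Ref.~\refcite{CS}). The potentials $U\propto e^{q\sigma}$ fix $(\det H)^{(1-q)/2}K$, which is the family of Liu, Santos and Wiseman.\cite{LSW}

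The ansatz contains no separate $G_k^\partial$ because this coupling is {\it redundant}. Consider the field redefinition $\delta g_{\mu\nu}=\frac2n\zeta\chi\,g_{\mu\nu}$, where $\zeta$ is constant and $\chi$ equals 1 on $\partial\mathcal M$ and is supported in a thin collar. It preserves the conformal class and has $\delta\sigma=\zeta$. As the collar shrinks, the bulk term of \eqref{var} tends to zero, leaving $-\alpha Z_k\zeta\oint(K-\mathcal K_k)$. Any $\oint K$ generated by the flow can thus be traded for $\oint\mathcal K_k(\sigma)$, which is a change of $U_k$.

A finite mismatch $\Theta\equiv G/G^\partial\neq1$ gives nothing new either. The mismatched action is \eqref{ansatz} with its last term replaced by $\oint[2Z(1-\Theta)K+\tau]$. On imposing a boundary condition $K=\mathcal K(\sigma)$, its surface variation vanishes for all $\delta\sigma$ precisely if
\begin{equation}
2Z(1-\Theta)(\mathcal K+\mathcal K')+\tau=\alpha Z\mathcal K\,. \label{mismatch}
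\end{equation}
With $U\equiv e^\sigma[2Z(1-\Theta)\mathcal K+\tau]$, this equation is the same as \eqref{Kdef}. The mismatched action and \eqref{ansatz} then have the same stationary points and the same values on them. For $\tau=0$ one recovers the relation between $\Theta$ and $q$ found in Ref.~\refcite{LSW}.

We now expand about a self-consistent background. The fluctuation $h_{\mu\nu}$ has components $u=h_{\perp\perp}$, $v_a=h_{\perp a}$ and $w=H^{ab}h_{ab}$. On the boundary $h_{ab}=\varphi H_{ab}$, so that $\delta\sigma=n\varphi/2$. Add the gauge fixing term $\frac12Z_k\int F^\mu F_\mu$, with $F_\mu=D^\nu h_{\mu\nu}-\frac12D_\mu h^\nu_\nu$, and put $Y\equiv-\mathcal K_k'(\sigma)$. Varying \eqref{var} once more, one finds for two fluctuations $h$ and $\tilde h$
\begin{align}
Z_k^{-1}\Gamma_k^{(2)}(\tilde h,h)&=\tfrac12\int\big(\tilde h^{\mu\nu}-\tfrac12g^{\mu\nu}\tilde h^\lambda_\lambda\big)\Delta_2h_{\mu\nu}\nonumber\\
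&\quad+\oint\Big[F^a\tilde v_a+\tfrac12F_\perp(\tilde u-n\tilde\varphi)-(n-1)(\delta K+Y\delta\sigma)\tilde\varphi\Big],
\end{align}
where $\Delta_2h_{\mu\nu}=-D^2h_{\mu\nu}-2R_{\mu\rho\nu\lambda}h^{\rho\lambda}$. Since $\tilde u,\tilde v_a,\tilde\varphi$ are free, the domain of $\Delta_2$ is defined by
\begin{equation}
h_{ab}=\varphi H_{ab}\,,\qquad F_\mu=0\,,\qquad \delta K+Y\delta\sigma=0\qquad\text{on }\partial\mathcal M\,.\label{bc}
\end{equation}
The ghost operator $\Delta_1=-D^2-R/d$ carries Dirichlet conditions. These conditions are gauge invariant.\cite{Anderson} Indeed, a ghost eigenmode $\xi$ vanishes on $\partial\mathcal M$, so $h=\mathcal L_\xi g$ changes neither $H_{ab}$ nor $K$, and $F=-\Delta_1\xi$ vanishes there too.

We use the cutoff $Z_kk^2R^{(0)}(\Delta/k^2)$, with the same normalization for gravitons and ghosts. With $t=\ln k$ and $\eta=\partial_t\ln G_k$ the FRGE\cite{Reuter} reads
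\begin{equation}
\partial_t\Gamma_k={\rm Tr}\,W_k(\Delta_2/k^2)-2\,{\rm Tr}\,W_k(\Delta_1/k^2)\,,\qquad W_k=W-\eta\widetilde W\,,\label{frge}
\end{equation}
where $W=(R^{(0)}-xR^{(0)\prime})/(x+R^{(0)})$ and $\widetilde W=\frac12R^{(0)}/(x+R^{(0)})$. Setting $\widetilde W=0$ gives the one-loop improved equation and, for $W=e^{-x}$, a proper-time flow. We need only that $W$ and $\widetilde W$ are holomorphic and rapidly decaying in a sector around $[0,\infty)$, with moments $Q_m=\Gamma(m)^{-1}\int_0^\infty{\rm d}x\,x^{m-1}W>0$ and likewise $\widetilde Q_m\ge0$. The truncation consists of three steps. We drop invariants of higher order than $\int R$, $\oint K$ and $\oint Y$. We evaluate \eqref{frge} on self-consistent backgrounds, as in the on-shell and essential schemes,\cite{Falls,Essential} where terms proportional to the field equations are absorbed by field redefinitions. And we neglect the $k$-dependence which these redefinitions, and $Y$, induce in the cutoff operator.

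The traces are determined by the following {\it heat kernel expansion}, valid on every compact Einstein manifold with smooth boundary and for every smooth $Y$:
\begin{align}
{\rm Tr}\,e^{-s\Delta_2}-2\,{\rm Tr}\,e^{-s\Delta_1}&=\frac1{(4\pi s)^{d/2}}\Big\{N_g\int1+\sqrt{4\pi s}\;a_\partial\oint1\nonumber\\
&\qquad-s\Big[a\int R+\oint(bK-cY)\Big]+O(s^{3/2})\Big\}.\label{heat}
\end{align}
Here $N_g=d(d-3)/2$ and
\begin{gather}
a_\partial=\frac n2+\alpha^{-n/2}-\frac{N_g}4\,,\qquad a=3-\frac{N_g}6\,,\qquad b=2d-\frac{N_g}3+\frac{2J}n\,,\nonumber\\
c=2(J-1)\,,\qquad J=n\alpha\int_0^1\frac{{\rm d}x}{[\alpha-(\alpha-1)x^2]^{1+n/2}}\,.\label{coeff}
\end{gather}
In $d=4$ one has $J=5/2$ and $(a_\partial,a,b,c)=(1+3\sqrt3/8,\;8/3,\;9,\;3)$. In $d=3$ one has $J=2$ and $(a_\partial,a,b,c)=(2,3,8,2)$.

To prove \eqref{heat} we compare with Dirichlet conditions on all components. For $-D^2-E$ on a bundle of rank $N$ these give, in place of the curly bracket,\cite{Vassilevich}
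\[
N\int1-\frac N4\sqrt{4\pi s}\oint1+s\int\Big(\frac{NR}6+{\rm tr}E\Big)+\frac{sN}3\oint K\,.
\]
The net rank is $N_g$, while ${\rm tr}E=-R$ for $\Delta_2$ and ${\rm tr}E=R$ for $\Delta_1$. This accounts for the bulk terms and for the $N_g$-dependent parts of $a_\partial$ and $b$.

The remainder is given by a boundary determinant, a method due to Refs.~\refcite{Forman}. Let $\mathcal D_a$ be the connection of $H_{ab}$. Tangential derivatives split as $D_a=\mathcal D_a+A_a$, where on the boundary
\begin{equation}
(A_ah)_{\perp\perp}=-2K_a^bv_b\,,\quad (A_ah)_{\perp b}=K_{ab}(u-\varphi)\,,\quad (A_ah)_{bc}=2K_{a(b}v_{c)}\,.\label{A}
\end{equation}
Together with $2\delta K=D_\perp w-2\mathcal D^av_a-Ku$, this turns the last two conditions in \eqref{bc} into
\begin{align}
D_\perp u+Ku+(nY-2K)\varphi&=0\,,\nonumber\\
D_\perp w-2\mathcal D^av_a-Ku+nY\varphi&=0\,,\label{rows}\\
D_\perp v_a+Kv_a+K_a^bv_b-\tfrac12\partial_a\big(u+(n-2)\varphi\big)&=0\,.\nonumber
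\end{align}
The second line is $2(\delta K+Y\delta\sigma)$, the first is the second plus $2F_\perp$, and the third is $F_a$. Write these conditions as $\mathsf Bh=0$. Let $\mathsf P(z)$ map boundary values $(u,\varphi,v)$ to the solution of $(\Delta_2+z)h=0$, and set $\mathsf M=\mathsf{BP}$. The resolvent $\mathsf G$ for \eqref{bc} and the Dirichlet resolvent $\mathsf G_D$ are related by $\mathsf G=\mathsf G_D-\mathsf P\mathsf M^{-1}\mathsf B\mathsf G_D$. Since $\partial_z\mathsf P=-\mathsf G_D\mathsf P$,
\begin{equation}
{\rm Tr}(\mathsf G-\mathsf G_D)={\rm Tr}\,\mathsf M^{-1}\partial_z\mathsf M\,,\label{res}
\end{equation}
with enough further $z$-derivatives understood to make both sides converge.

We need the two leading orders of the symbol of $\mathsf M$. Near the boundary, solutions obey $D_\perp h=\mathsf Nh$, where $\mathsf N$ solves the Riccati equation\cite{LU}
\[
\mathsf N^2+\partial_\perp\mathsf N+K\mathsf N=z-(\mathcal D+A)^2-E\,.
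\]
Work at the origin of normal coordinates on $\partial\mathcal M$, in a synchronous frame. There the first tangential derivatives of the principal symbols vanish, so symbols simply multiply to the order required. Let $p_a$ be the tangential momentum, $\kappa=\sqrt{p^2+z}$ and $K_\parallel=K^{ab}p_ap_b/p^2$. From $\partial_\perp\kappa=-K_\parallel p^2/\kappa$ we get
\begin{equation}
\mathsf N=\kappa+\epsilon-\frac{ip^aA_a}\kappa+O(\kappa^{-1})\,,\qquad \epsilon\equiv-\frac12\Big(K-K_\parallel\frac{p^2}{\kappa^2}\Big).
\end{equation}
Insert this and \eqref{A} in \eqref{rows}. On $(u,\varphi,v_\parallel)$, where $v_\parallel$ is the component along $p_a$, the symbol of $\mathsf M$ is
\begin{equation}
\begin{pmatrix}
\kappa+\epsilon+K& nY-2K& 2ipK_\parallel/\kappa\\[2pt]
-K& n(\kappa+\epsilon+Y)& -2ip\,(1+K_\parallel/\kappa)\\[2pt]
-ip\,(\frac12+K_\parallel/\kappa)\;&\;-ip\,(\frac{n-2}2-K_\parallel/\kappa)\;&\;\kappa+\epsilon+K+K_\parallel
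\end{pmatrix}.\label{matrix}
\end{equation}
On the $n-1$ transverse components of $v_a$ it is $(\kappa+\epsilon+K)\delta_a^b+K_a^b$. The entries linking the two blocks are of order zero and do not affect the determinant at the order we need. Denote the parts of order one and zero by $\mathsf M_1$ and $\mathsf M_0$. Then
\begin{equation}
\det\mathsf M_1=n\,\kappa^n\,(z+\alpha p^2)\,.\label{det}
\end{equation}
This is non-zero whenever $(p,z)\ne(0,0)$ and $z\notin(-\infty,0)$, which is the condition of strong ellipticity. (It was verified for the Ricci flow by Gianniotis.\cite{Gianniotis}) Under this condition the spectrum is discrete, with only finitely many eigenvalues outside any sector around the positive axis. The resolvent trace then has an expansion obtained by integrating the homogeneous terms of its symbol, and the heat trace follows by termwise Laplace inversion.\cite{Seeley} By \eqref{res}, the relevant density is $\partial_z[\ln\det\mathsf M_1+{\rm tr}(\mathsf M_1^{-1}\mathsf M_0)]$.

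From \eqref{det}, $\partial_z\ln\det\mathsf M_1=\frac n2(z+p^2)^{-1}+(z+\alpha p^2)^{-1}$. Laplace inversion and integration with ${\rm d}^np/(2\pi)^n$ give $(4\pi s)^{-n/2}(\frac n2+\alpha^{-n/2})$, which completes $a_\partial$. At the next order, the transverse block and \eqref{matrix} contribute the first and second line of
\begin{align}
\kappa\,{\rm tr}(\mathsf M_1^{-1}\mathsf M_0)&=(n-1)(\epsilon+K)+K-K_\parallel\nonumber\\
&\quad+\epsilon+K+\frac{\kappa^2(2\epsilon+K+K_\parallel)+(2K-4K_\parallel)p^2/n+zY}{z+\alpha p^2}\,.\label{first}
\end{align}
The angular average replaces $K_\parallel$ by $K/n$. With $X\equiv\alpha p^2/(z+\alpha p^2)$, the right hand side becomes
\begin{equation}
K\Big(\frac n2+1+\frac{p^2}{2\kappa^2}+\frac Xn\Big)+Y(1-X)\,.\label{avg}
\end{equation}
A term $\int_0^\infty{\rm d}s\,e^{-sz}f(s,p)$ in ${\rm tr}(\mathsf M_1^{-1}\mathsf M_0)$ adds $-sf$ to the heat trace density. For the terms $1/\kappa$, $p^2/\kappa^3$ and $X/\kappa$ the function $f$ is, respectively,
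\[
\frac{e^{-sp^2}}{\sqrt{\pi s}}\,,\qquad 2\sqrt{\frac s\pi}\,p^2e^{-sp^2}\,,\qquad 2\sqrt{\frac s\pi}\,\alpha p^2\int_0^1{\rm d}x\,e^{-sp^2[\alpha-(\alpha-1)x^2]}\,.
\]
The last expression is the convolution of the first with $\alpha p^2e^{-s\alpha p^2}$. After the $p$-integration the three contributions are $-2s(4\pi s)^{-d/2}$ times $1$, $n$ and $J$. Hence \eqref{avg} adds $-2s(4\pi s)^{-d/2}\oint[(d+J/n)K+(1-J)Y]$, and \eqref{heat} is proved.

The block \eqref{matrix} can be checked independently on the flat unit ball. Let $\psi$ be $r^{(1-n)/2}I_\nu(\sqrt z\,r)$ times a spherical harmonic with eigenvalue $p^2=\nu^2-(n-1)^2/4$, and let $y=\partial_r\ln\psi$ at $r=1$. The scalar-type solutions with $F_\mu=0$ are spanned by $z\psi g_{\mu\nu}+(n-1)D_\mu D_\nu\psi$ and the transverse traceless mode with $h_{rr}=\psi/r^2$. The two remaining boundary conditions have a determinant proportional to
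\begin{align*}
\mathcal P={}&\big[nz+(n-1)p^2+n(n-1)(y+n-1)\big]\\
&\times\big[nz(y-1)+(n-1)(p^2-n)y+Y\big(nz-(n-1)p^2+n(n-1)y\big)\big]\\
&-(n-1)^2p^2(p^2-n)(y+n-Y)\,.
\end{align*}
Relative to Dirichlet conditions, the full determinant of this sector is proportional to $z^{-1}\mathcal P\,I_{\nu+1}I_{\nu-1}/(I_{\nu+2}I_{\nu-2})$. For large $\kappa$ one has $y\simeq\kappa+\epsilon$, and the Bessel ratio is $1+3/\kappa$. The resulting relative correction, $[\epsilon+n+1+X+Y(1-X)]/\kappa$, agrees with the second line of \eqref{first} at $K_{ab}=H_{ab}$.

Equation \eqref{heat} settles the balance question of Ref.~\refcite{JS} for conformal boundary conditions, where $Y=0$. The bulk and boundary terms are not balanced, since $b-2a=2(d-3)+2J/n>0$. They do have the same sign for $d\le7$: in $d=4$, the induced $1/G_k^\partial$ is $b/2a=27/16$ times the induced $1/G_k$. Dirichlet conditions on all components give $b=-N_g/3$ instead, which is the origin of the opposite running in the pure gravity flow of Ref.~\refcite{BR}.

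We turn to the {\it beta-functions}. In \eqref{frge} each power $(4\pi s)^{-m}$ of \eqref{heat} is replaced by $C_m\equiv(k^2/4\pi)^m(Q_m-\eta\widetilde Q_m)$. On shell $\int R$ is proportional to the volume, so one renormalization condition is needed. Following Ref.~\refcite{Falls}, we let $\rho_k$ run as it does on flat space. With $K=\mathcal K_k$ and $Y=-\mathcal K_k'$, Eq.~\eqref{frge} then holds on all self-consistent backgrounds if
\begin{gather}
\partial_t\rho_k=N_gC_{d/2}\,,\qquad \partial_tZ_k=\frac a{4\pi}C_{d/2-1}\,,\label{bulkflow}\\
\partial_tU_k=a_\partial C_{n/2}\,e^\sigma+\frac\eta{\alpha a}\Big[(b-2a)\,U_k'+c\,(U_k''-U_k')\Big].\label{Uflow}
\end{gather}
For $\widetilde W=0$ the bulk equations are those of Ref.~\refcite{Falls}. The new equation \eqref{Uflow} shows that the ansatz is closed under the flow, so its variational principle holds at every $k$. The imbalance $b-2a$ merely supplies an anomalous dimension to the boundary potential.

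Let $3\le d\le7$, so that $a>0$ and $b=d(15-d)/6+2J/n>0$. Put $g=k^{d-2}G_k$ and $\omega=4a(4\pi)^{1-d/2}Q_{d/2-1}$, and define $\tilde\omega$ in the same way with $\widetilde Q_{d/2-1}$. Then \eqref{bulkflow} gives
\begin{equation}
\partial_tg=(d-2+\eta)\,g\,,\qquad \eta=-\frac{\omega g}{1-\tilde\omega g}\,,\qquad g_*=\frac{d-2}{\omega+(d-2)\tilde\omega}\,.
\end{equation}
The flow is regular on $[0,g_*]$, and $\partial_tg>0$ in the interior. Every trajectory there runs from a finite $G_0$ at $k=0$ to the fixed point $g_*$, where $\eta=1-n$. Since \eqref{Uflow} is linear with $\sigma$-independent coefficients, it is solved by $U_k=\tau_ke^\sigma+\sum_{q\ne1}f_{q,k}\,e^{q\sigma}$ with
\begin{gather}
\tau_k=G_k^{\gamma_1}\Big[\tau_0\,G_0^{-\gamma_1}+a_\partial\int_0^k\frac{{\rm d}k'}{k'}\,C_{n/2}(k')\,G_{k'}^{-\gamma_1}\Big],\nonumber\\
f_{q,k}\propto G_k^{\gamma_q}\,,\qquad \gamma_q=\frac{q\,[\,b-2a+c(q-1)]}{\alpha a}\,.\label{sol}
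\end{gather}
The dimensionless couplings are $\rho_k/k^d$, $\tau_k/k^n$ and $f_{q,k}/k^{nq}$. Their stability matrix is triangular. The bulk critical exponents are $(d-2)[1+(d-2)\tilde\omega/\omega]$ and $d$, and the boundary exponents are $\theta(q)=nq+(n-1)\gamma_q$. Using $(n-1)/\alpha=n/2$, we arrive at our main result:
\begin{equation}
\theta(q)=\frac{nq}{2a}\big[\,b+c\,(q-1)\big]\,,\qquad \theta(q)\big|_{d=4}=\frac{27}{16}\,q\,(q+2)\,.\label{theta}
\end{equation}
The cutoff functions have dropped out, and so has the feedback of $\eta$. The tension has the exponent $\theta(1)=nb/2a>0$, which equals $8/3$ in $d=3$ and $81/16$ in $d=4$. The directions $q\ne1$ depend on $\hat H_{ab}$ and describe a change of boundary condition. The covariant subspace $U_k=\tau_ke^\sigma$ is invariant and has three relevant directions. By \eqref{bulkflow} and \eqref{sol}, {\it every} choice of $G_0>0$, $\Lambda_0$ and $\tau_0$ defines a complete trajectory in this subspace, with
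\[
\rho_k/k^d\to N_g\,k^{-d}C_{d/2}\big|_*/d\,,\qquad \tau_k/k^n\to a_\partial\, k^{-n}C_{n/2}\big|_*/\theta(1)\,.
\]
For example, $d=4$, $W=e^{-x}$ and $\widetilde W=0$ give $g_*=3\pi/4$, $\Lambda_k\to3k^2/16$ and a mean curvature $K_k\to\sqrt\pi\,(8+3\sqrt3)\,k/36$.

The value of $\theta(1)$ depends on the renormalization condition, but its sign does not. For any condition imposed on the bulk couplings alone, the boundary part of \eqref{frge} reads $\partial_t\tau_k=a_\partial C_{n/2}+(2\partial_tZ_k-bC_{d/2-1}/4\pi)\,\tau_k/(\alpha Z_k)$. At a bulk fixed point this gives $\theta(1)=4b\,G_kC_{d/2-1}/\alpha$, which is positive whenever $g_*>0$.

The $N$ scalars of Ref.~\refcite{BR} are easily included. Take $d=4$ and $\widetilde W=0$, and let them be free, with Dirichlet conditions and a fixed non-minimal coupling $\xi$. The Dirichlet heat kernel above changes $a$ to $(16-N+6N\xi)/6$ and $b$ to $(27-N)/3$, so $\theta(1)=3(27-N)/(16-N+6N\xi)$. For $\xi>1/6$ and $N>27$ the two Newton constants run oppositely. We now see what this means: the tension is irrelevant, and Asymptotic Safety predicts its value.

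Next we consider {\it black holes} in $d=4$, enclosed in a cavity.\cite{York} Let $\hat H_{ab}$ be the product of a circle of length $\beta$ with the unit sphere. The static self-consistent backgrounds have the Schwarzschild form with $f(r)=1-R_{\rm s}/r-\Lambda_kr^2/3$, a horizon at $r_+$ and a wall at $r$. On the wall $e^\sigma=r^3$ and $K=2\sqrt f/r+f'/(2\sqrt f)$. Schwarzschild time has period $\beta r/\sqrt f$, and smoothness requires this to equal $4\pi/f'(r_+)$. Inserting $R=4\Lambda_k$ in \eqref{ansatz}, one obtains
\begin{equation}
\Gamma_k=\beta\,\mathcal E_k(r,r_+)-\frac{\pi r_+^2}{G_k}\,,\qquad \mathcal E_k=-\frac{r^2\sqrt{f(r)}}{G_k}+4\pi U_k(3\ln r)\,.\label{red}
\end{equation}
Regard this as a function of independent variables $r$ and $r_+$. Because ${\rm d}R_{\rm s}/{\rm d}r_+=r_+f'(r_+)$, stationarity in $r_+$ is exactly the smoothness condition. Stationarity in $r$ is exactly $K=\mathcal K_k$. Hence ${\rm d}\Gamma_k/{\rm d}\beta=\mathcal E_k$ along the solutions, and the entropy is
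\begin{equation}
S_k=\Big(\beta\frac{\rm d}{{\rm d}\beta}-1\Big)\Gamma_k=\frac A{4G_k}\label{entropy}
\end{equation}
for every $k$ and every $U_k$. This extends the classical results of Refs.~\refcite{LSW} and \refcite{AGM} to the whole flow. By \eqref{mismatch}, it also holds for $G_k^\partial\ne G_k$ if the boundary condition makes the action stationary. The argument does not apply to the construction of Ref.~\refcite{BR}, where the background is not a stationary point of the functional that supplies the free energy.

The counterpart of the asymptotically flat Schwarzschild solution is a black hole much smaller than its cavity. Take a covariant trajectory with $\Lambda_0\ge0$ and $\tau_0>0$. Then $\Lambda_k\ge0$ and $K_k=12\pi G_k\tau_k>0$ at all scales. For the empty cavity, $L\equiv r/\sqrt f$ obeys $K_k=2/L-\Lambda_kL/3$. The right hand side has a negative $L$-derivative, so there is a unique, non-degenerate root
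\[
L_k=\frac4{K_k+\sqrt{K_k^2+8\Lambda_k/3}}\,.
\]
The implicit function theorem therefore gives a branch of black holes with $\beta=4\pi r_+/L_k+O(r_+^2)$. Define the mass $M_k$ as the excess of $\mathcal E_k$ over the empty cavity, divided by the lapse $L_k$. From \eqref{red} and \eqref{entropy}, up to factors $1+O(\beta)$,
\begin{equation}
M_k=\frac{R_{\rm s}}{2G_k}\,,\qquad S_k=\frac{\beta^2L_k^2}{16\pi G_k}\,,\qquad -\beta\frac{{\rm d}S_k}{{\rm d}\beta}=-2S_k<0\,.\label{small}
\end{equation}
The error terms depend on $k$ only through $\Lambda_kL_k^2$. This quantity and $L_k^2/G_k$ are continuous in $k$ and have finite limits for $k\to0$ and $k\to\infty$, positive in the case of $L_k^2/G_k$. So \eqref{small} holds uniformly along the trajectory. At fixed small $\beta$ the entropy is bounded away from zero and tends to a finite fixed point value, and the specific heat is negative at every scale.

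\vspace{6pt}
\noindent{\bf Summary.}
When only the conformal class of the boundary metric is fixed, gravitons and ghosts can be given gauge invariant, strongly elliptic boundary conditions, and the mismatch of the two Newton constants becomes an anomalous dimension of the boundary potential. The truncated flow has a non-Gaussian fixed point with the exponents \eqref{theta}. Along this flow the black hole mass and entropy are governed by the bulk Newton constant. Neither a vanishing entropy nor a stabilization of small black holes occurs near the Planck scale. These conclusions are limited to a single-metric truncation. The neglected higher derivative terms are not parametrically small at the fixed point, nor for $r_+\lesssim1/k$. We have not studied bi-metric corrections or the mode stability of the saddles, which depends on $q$.\cite{LSW}

\end{document}
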